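\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\Large\textbf{Sharp Thresholds and Exact Dimensions for Exceptional Times in the Dynamical Discrete Web}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S_0^\tau$ be the path from the origin in the dynamical discrete web at dynamical time $\tau$. Jenkins proved that for large $K$ there are times with $|S_0^\tau(t)|\le j+K\sqrt t$ for all $t$, and that times with $\limsup_t S_0^\tau(t)/\sqrt{t\log t}\ge C$ exist for small $C$ but not for large $C$. We replace both results by necessary and sufficient integral tests. Times of the first kind exist exactly when $K>K_c=1.3069\ldots$, and times of the second kind exactly when $C\le1$. We also find the Hausdorff dimensions. In the superdiffusive case the dimension is $1-C^2$. In the subdiffusive case it is $1-\nu$, where $\nu$ is a Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator. For one-sided constraints this shows that the upper bound of Fontes, Newman, Ravishankar and Schertzer is exact, and we identify the lowest one-sided envelope as $\sqrt{2\pi t}/\log t$ to first order.
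\end{abstract}

\section{Introduction}

In this paper we determine how slowly and how quickly a path of the dynamical discrete web (DyDW) can grow. The model is due to Howitt and Warren \cite{HW}. We begin with its definition and with what is known about its exceptional times.

Each site $v=(x,t)$ of $\Z^2_{\rm even}=\{(x,t)\in\Z^2:x+t\text{ even}\}$ carries a uniform sign $\xi_v^\tau$, which is resampled at the rings of a rate one Poisson clock as the dynamical time $\tau\ge0$ increases. These processes are independent and right-continuous. The sign represents an arrow from $(x,t)$ to $(x+\xi_v^\tau,t+1)$. Following the arrows from $(0,0)$ produces a path $S_0^\tau(t)$, $t=0,1,2,\dots$. For each fixed $\tau$ this is a simple symmetric random walk, but at random \emph{exceptional} times it may violate almost sure properties of that walk.

Fontes, Newman, Ravishankar and Schertzer \cite{FNRS} adapted methods from dynamical percolation \cite{HPS,SS} to find times at which $S_0^\tau(t)\le j+K\sqrt t$ for all $t$. They gave upper and lower bounds for the dimension of these times, and showed that the two-sided bound $|S_0^\tau(t)|\le j+K\sqrt t$ is impossible for small $K$. Jenkins \cite{J} showed that the two-sided bound is possible for large $K$, again with bounds on the dimension. He also proved that times with $\limsup S_0^\tau(t)/\sqrt{t\log t}\ge C$ exist for small $C$ and not for large $C$, and bounded their dimension from below. These papers leave open the critical values of $K$ and $C$ and the exact dimensions.

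We state the subdiffusive results first. A \emph{corridor} is a pair $g=(g_-,g_+)$ of nondecreasing functions from $\{0,1,\dots\}$ to $[1,\infty]$ such that
\begin{equation}\label{width}
g_-(t)+g_+(t)\ge c_0\sqrt t\quad\text{for some }c_0>0\text{ and all }t.
\end{equation}
One-sided constraints are included by taking $g_-=\infty$, and then \eqref{width} is automatic. Put
\[
A_n^\tau=\{-g_-(t)\le S_0^\tau(t)\le g_+(t)\text{ for all }t\le n\},\qquad p_n=\Prob(A_n^0),
\]
and let $T(g)$ be the set of $\tau\ge0$ at which every $A_n^\tau$ occurs.

\begin{thm}\label{thm1}
Let $g$ be a corridor and let
\[
\Sigma(g)=\sum_{n\ge1}\frac1{n^{3/2}p_n}.
\]
If $\Sigma(g)=\infty$, then $T(g)$ is almost surely empty. If $\Sigma(g)<\infty$, then $T(g)$ meets $[0,1]$ with positive probability and is almost surely nonempty.
\end{thm}

Let $K_c=1.3069\ldots$ be the positive solution of
\begin{equation}\label{Kc}
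K\int_0^Ke^{s^2/2}\,ds=e^{K^2/2}.
\end{equation}

\begin{thm}\label{thm2}
For all $j\ge0$ and $K>0$,
\begin{equation}\label{thm2a}
\Prob\left(\exists\tau\in[0,1]:|S_0^\tau(t)|\le j+K\sqrt t\text{ for all }t\right)>0\quad\Longleftrightarrow\quad K>K_c.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{thm2b}
\min_{\tau\ge0}\,\limsup_{t\to\infty}\frac{|S_0^\tau(t)|}{\sqrt t}=K_c,\qquad
\min_{\tau\ge0}\,\limsup_{t\to\infty}\frac{S_0^\tau(t)}{\sqrt t/\log t}=\sqrt{2\pi},
\end{equation}
and both minima are attained.
\end{thm}

The superdiffusive times are governed by a second test.

\begin{thm}\label{thm3}
Let $h:\{1,2,\dots\}\to[2,\infty)$ be nondecreasing, and consider
\begin{equation}\label{test}
\sum_{t\ge1}\frac{h(t)^2}{\sqrt t}\,e^{-h(t)^2/2}.
\end{equation}
If \eqref{test} converges, then almost surely, for every $\tau$, we have $|S_0^\tau(t)|<h(t)\sqrt t$ for all large $t$. If it diverges, then almost surely there is a dense set of $\tau$ at which each of the inequalities $S_0^\tau(t)\ge h(t)\sqrt t$ and $S_0^\tau(t)\le-h(t)\sqrt t$ holds for infinitely many $t$.
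\end{thm}

When $h(t)^2=\log t+a\log\log t$ for large $t$, the series diverges exactly for $a\le4$. In particular:

\begin{cor}\label{cor1}
Almost surely, $\displaystyle\max_{\tau\in[0,1]}\limsup_{t\to\infty}S_0^\tau(t)/\sqrt{t\log t}=1$.
\end{cor}

Our last two theorems concern dimension. For $K_-,K_+\in(0,\infty]$, not both infinite, let $\nu(K_-,K_+)$ be the lowest Dirichlet eigenvalue of $\phi\mapsto-\phi''+x\phi'$ on $L^2((-K_-,K_+),e^{-x^2/2}dx)$.

\begin{thm}\label{thm4}
If $g$ is a corridor with $\Sigma(g)<\infty$, then almost surely
\[
\dim_HT(g)=1-2\limsup_{n\to\infty}\frac{\log(1/p_n)}{\log n}.
\]
The set $\{\tau:\exists j\ \forall t\ge1,\ -j-K_-\sqrt t\le S_0^\tau(t)\le j+K_+\sqrt t\}$ is almost surely empty if $\nu(K_-,K_+)\ge1$, and otherwise has dimension $1-\nu(K_-,K_+)$ almost surely. For $K\ge K_c$, the set $\{\tau:\limsup|S_0^\tau(t)|/\sqrt t\le K\}$ has dimension $1-\nu(K,K)$ almost surely.
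\end{thm}

The number $\nu(K,\infty)$ is the exponent called $p(K)$ in \cite{FNRS,J}. So the one-sided upper bound $1-p(K)$ of \cite{FNRS} is the true dimension.

Write $\overline L(\tau)$ and $\underline L(\tau)$ for the upper and lower limits of $S_0^\tau(t)/\sqrt{t\log t}$, and $\dim_P$ for packing dimension.

\begin{thm}\label{thm5}
For $0<C\le1$, almost surely
\[
\dim_H\{\tau:\overline L(\tau)\ge C\}=\dim_H\{\tau:\overline L(\tau)=C,\ \underline L(\tau)=-C\}=1-C^2.
\]
For every nonempty closed $\Lambda\subset[0,\infty)$, almost surely $\sup_{\tau\in\Lambda}\overline L(\tau)=\sqrt{\dim_P\Lambda}$.
\end{thm}

These results have counterparts in other models. Theorem \ref{thm1} resembles the criterion for dynamical percolation on spherically symmetric trees in \cite{HPS}. The contrast between \eqref{thm2a} and \eqref{thm2b} at $K_c$ also occurs for Brownian slow points \cite{DP,BB}. An integral test for the less sensitive dynamical Gaussian walk is given in \cite{KLM}. Theorem \ref{thm5} parallels the results of \cite{OT,KPX} on Brownian fast times.

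Sections \ref{struct}--\ref{sec1} prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2} and \ref{sec3}, and the dimensions are computed in Section \ref{HD}.

\section{Structure of the Proof of Theorem \ref{thm1}}\label{struct}

The proofs in \cite{FNRS,J} confine the path by a stack of independent rectangle events, at the cost of a constant factor at each scale. We work directly with the events $A_n^\tau$. Put
\[
t_k=2^k,\qquad\pi_k=p_{t_k},\qquad\Sigma_N=\sum_{k=0}^N\frac1{2^{k/2}\pi_k}.
\]
As $p_n$ is nonincreasing, $\Sigma(g)<\infty$ if and only if $\Sigma_N$ is bounded. We will prove that
\begin{equation}\label{hit}
\Prob(\exists\tau\in[0,1]:A_{t_N}^\tau\text{ occurs})\asymp1/\Sigma_N.
\end{equation}
The lower bound comes from a decorrelation estimate (Proposition \ref{dec}), and the upper bound from a count of pivotal arrows (Proposition \ref{piv}). This section collects the tools for both.

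Constants, including those implied by $\lesssim$ and $\asymp$, may depend on the corridor and on other fixed parameters. They never depend on scales, positions or dynamical times. We write $S$ and $A_n$ when $\tau$ is fixed. The $\sigma$-field $\F_t$ is generated by the arrow processes with time coordinate less than $t$.

Let $b_n(z)=\Prob(S(n)=z)$, $\gamma_n(z)=n^{-1/2}e^{-z^2/2n}$ and $\gamma_0=b_0$. We use the following standard facts freely. We have $b_n\lesssim\gamma_n$, and $b_n(z)\asymp\gamma_n(z)$ if $|z|\le n^{3/4}$ and $z+n$ is even. Also $|b_n(z+2)-b_n(z)|\lesssim1/n$. For $a>0$, the probability $\Prob(S(n)\ge a\sqrt n)$ is at most $e^{-a^2/2}$ and is $\lesssim a^{-1}e^{-a^2/2}$. The latter bound is sharp up to a constant for $1\le a\le n^{1/5}$.

\subsection{One Path in a Corridor}

Let $I_t=\Z\cap[-g_-(t),g_+(t)]$, let $d_t(x)$ be the distance from $x$ to $\Z\setminus I_t$, and put $V_t(x)=e^{|x|/\sqrt t}$. For $t\le n$ and $x\in\Z$ of either parity, define
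\[
u_n(t,x)=\Prob(x+S(s-t)\in I_s\text{ for all }t\le s\le n).
\]
Since $\E[V_{2t}(S(2t))\mid\F_t]\lesssim V_t(S(t))^{1/\sqrt2}$, for each $\eta>0$ there is $c_\eta$ such that
\begin{equation}\label{lyap}
\E[V_{2t}(S(2t))\mid\F_t]\le\eta V_t(S(t))+c_\eta.
\end{equation}

\begin{lem}\label{static}
There is $\delta>0$ such that, for all $t=t_k$ and $n\ge t$:
\begin{enumerate}
\item[(a)] $\pi_{k+1}\gtrsim\pi_k$;
\item[(b)] $\E[V_t(S(t));A_t]\lesssim\pi_k$;
\item[(c)] $\Prob\big(A_t,\ d_t(S(t))\ge\delta\sqrt t,\ |S(t)|\le\sqrt t/\delta\big)\ge\pi_k/2$;
\item[(d)] $u_n(t,x)\lesssim(1+|x|/\sqrt t)\,p_n/\pi_k$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $k\ge1$. On $A_t$ the walk stays in $I_t$ during $[t/2,t]$. By reflection, a walk of $t/2$ steps from any starting point stays in $I_t$ and ends at $y$ with probability $\lesssim d_t(y)/t$. Summing over $y$ gives $c_1\ge1$ such that, for every $\delta>0$,
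\begin{equation}\label{edge}
\Prob\big(A_t,\ d_t(S(t))\le\delta\sqrt t\big)\le c_1\delta^2\pi_{k-1}.
\end{equation}
Suppose that $d_t(x)\ge\delta\sqrt t$, with $\delta\le1$. The interval $I_t\cap[x-2\sqrt t,x+2\sqrt t]$ has $\ell-1$ points, where $\ell\ge4$ and, by \eqref{width}, $\ell\asymp\sqrt t$. Let $d\ge\delta\sqrt t$ be the distance from $x$ to its complement. The sine eigenfunction shows that a walk from $x$ stays in this interval for $t$ steps with probability at least $\sin(\pi d/\ell)\cos^t(\pi/\ell)\gtrsim\delta$.

Now let $\theta_k=\pi_k/\pi_{k-1}$ and take $\delta^2=\theta_k/2c_1$, so that the right side of \eqref{edge} is $\pi_k/2$. We get $\theta_{k+1}\ge c\sqrt{\theta_k}$. Hence $\theta_k\ge\min(\theta_1,c^2)>0$ for all $k$.

(b) Let $a_k=\E[V_t(S(t));A_t]/\pi_k$. By (a) and \eqref{lyap} with $\eta$ small, $a_{k+1}\le a_k/2+c$.

(c) For $k\ge1$ this follows from \eqref{edge}, (a) and (b). The case $k=0$ is trivial.

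(d) We may assume $n>t$ and $x\in I_t$. The intervals $I_s$ increase, so $u_n(t,\cdot)\le u_n(t+1,\cdot)$. Thus for $y\in I_t$,
\[
2u_n(t,y)=u_n(t+1,y-1)+u_n(t+1,y+1)\ge u_n(t,y-1)+u_n(t,y+1).
\]
So $u_n(t,\cdot)$ is nonnegative and concave on the interval formed by $I_t$ and its neighbors. It follows that $u_n(t,x)\le(1+|x-y|/d_t(y))\,u_n(t,y)$ for $y\in I_t$. Take $y=S(t)$ on the event in (c), and use $p_n=\E[u_n(t,S(t));A_t]$.
\end{proof}

\subsection{Sticky Pairs}

Let $0<\eps\le1$ and $\rho=e^{-\eps}$. Let $X$ and $Y$ follow the arrows at dynamical times $0$ and $\eps$. Both start from the origin unless we say otherwise. This is the sticky pair of \cite{HW,FNRS}: given $\F_r$, the next two steps are uniform signs with correlation $\rho\1\{X_r=Y_r\}$.

A function $F$ of finitely many steps of a walk has a martingale expansion
\[
F=\E F+\sum_r\partial_rF\cdot(S(r+1)-S(r)),
\]
where $\partial_rF$ depends on the first $r$ steps. Multiplying two such expansions gives $\Var F=\sum_r\E(\partial_rF)^2$ and
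\begin{equation}\label{cov}
\Cov(F(X),F(Y))=\rho\sum_r\E\big[\1\{X_r=Y_r\}\,\partial_rF(X)\,\partial_rF(Y)\big].
\end{equation}
All of our second moment estimates come from this identity.

Put $D=(X-Y)/2$ and $U=(X+Y)/2$. At each step exactly one of $D$ and $U$ moves. The process $D$ is a Markov chain with symmetric nearest neighbor jumps. It holds with probability $(1+\rho)/2$ at $0$ and with probability $1/2$ elsewhere. Let $H_r$ and $M_r=r-H_r$ count its holds and its moves in the first $r$ steps. Given $D$, the law of $U_r-U_0$ is $b_{H_r}$.

\begin{lem}\label{sticky}
For any starting points of equal parity, with midpoint $z_0$, and any $r\ge1$,
\begin{equation}\label{local}
\Prob(D_r=0)\le\frac4{\eps\sqrt r},\qquad\Prob(X_r=Y_r=z)\lesssim\frac{\gamma_r(z-z_0)}{\eps\sqrt r}.
\end{equation}
More precisely, with $\theta=(z-z_0)^2/2r^2$,
\begin{equation}\label{local2}
\Prob(X_r=Y_r=z)\lesssim\gamma_r(z-z_0)\Big(\E[e^{-\theta M_r};D_r=0]+\sqrt r\,e^{-r/8}\Big).
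\end{equation}
\end{lem}

\begin{proof}
The lazy birth and death chain $|D|$ is stochastically monotone. So $\Prob(D_r=0)$ is largest when $D_0=0$, and is then nonincreasing in $r$. In that case
\[
\frac{1-\rho}2\sum_{s<r}\Prob(D_s=0)=\E|D_r|\le\sqrt r,
\]
which gives the first bound. Next, $H_r$ dominates a Binomial$(r,1/2)$ variable, so $\Prob(H_r<r/4)\le e^{-r/8}$. On this event use $b_{H_r}(w)\le e^{-w^2/2r}$. On its complement use $b_{H_r}\lesssim\gamma_{H_r}$ and $1/H_r\ge1/r+M_r/r^2$. This proves \eqref{local2}, and the second bound in \eqref{local} follows.
\end{proof}

\subsection{Pivotal Arrows}

Write $\omega$ for a static arrow configuration, and $\omega^v$ for $\omega$ with the arrow at $v$ reversed. For functions of finitely many arrows, set $\nabla_vf=f(\omega)-f(\omega^v)$ and
\[
\Inf(f)=\sum_v\E|\nabla_vf|,\qquad\langle f,f'\rangle=\E[ff']+\frac14\sum_v\E[\nabla_vf\,\nabla_vf'].
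\]
The next lemma gathers three known tools. Part (a) is the switch count used in \cite{SS,J}, part (b) is the usual capacity bound for reversible chains (compare \cite{KV}), and part (c) is the decision tree argument of \cite{OS}.

\begin{lem}\label{tools}
Let the event $B$ and the function $f$ depend on finitely many arrows.
\begin{enumerate}
\item[(a)] $\Prob(\exists\tau\in[0,\eps]:\xi^\tau\in B)\le\Prob(B)+\eps\Inf(\1_B)$.
\item[(b)] If $f=1$ on $B$, then $\Prob(\exists\tau\in[0,1]:\xi^\tau\in B)\le e\langle f,f\rangle$.
\item[(c)] Suppose $f$ is monotone in the arrows and is determined by the path from a fixed site up to a bounded stopping time. Let $\Delta$ be the displacement of the path at that time. Then $\Inf(f)=2|\E[f\Delta]|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Arrows reverse at rate $1/2$, so the expected number of entrances to $B$ in $[0,\eps]$ is $\eps\Inf(\1_B)/4$.

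(b) Let $\mathcal L$ be the generator, so that $\langle f,f'\rangle=\E[f(1-\mathcal L)f']$. Let $\sigma$ be the hitting time of $B$, and let $w(\omega)=\E[e^{-\sigma}\mid\xi^0=\omega]$. Then $w=1$ on $B$ and $(1-\mathcal L)w=0$ off $B$. Hence $\E w=\langle1,w\rangle=\langle w,w\rangle=\langle f,w\rangle$. Cauchy--Schwarz gives $\E w\le\langle f,f\rangle$, and $\Prob(\sigma\le1)\le e\,\E w$.

(c) If $f$ is increasing, $\E|\nabla_vf|=2\E[f\xi_v]$. The event that the stopped path uses the arrow at $v$ does not depend on $\xi_v$, and off this event neither does $f$. So we may insert the indicator of this event into $\E[f\xi_v]$. Now sum over $v$. For decreasing $f$, consider $-f$.
\end{proof}

Two paths cannot cross without meeting, so the position of a path at any time is increasing in the arrows. This is our source of monotone functions.

\section{A Decorrelation Bound}\label{decsec}

Let $k_0=k_0(\eps)$ be the least $k\ge0$ with $2^{k/2}\eps\ge1$. We show that after time $t_{k_0}\asymp\eps^{-2}$ the two paths survive independently, up to a single constant factor.

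\begin{prop}\label{dec}
For $0<\eps\le1$ and $N\ge0$,
\[
\Prob(A_{t_N}^0\cap A_{t_N}^\eps)\lesssim\pi_N^2/\pi_{\min(k_0,N)}.
\]
\end{prop}

\begin{proof}
The claim is trivial for $N\le k_0$, so let $N>k_0$. Define
\[
q_k=\frac{\Prob(A_{t_k}^0\cap A_{t_k}^\eps)}{\pi_k^2},\qquad
s_k=\frac{\E[V_{t_k}(X_{t_k});A_{t_k}^0\cap A_{t_k}^\eps]}{\pi_k^2},
\]
and for $k\ge k_0$ put $Q_k=\max(1/\pi_{k_0},q_{k_0},\dots,q_k)$. Lemma \ref{static}(b) gives $s_{k_0}\lesssim1/\pi_{k_0}$. By \eqref{lyap} and Lemma \ref{static}(a), $s_{k+1}\le s_k/2+cq_k$. Hence
\begin{equation}\label{sQ}
s_k\lesssim Q_k\qquad(k\ge k_0).
\end{equation}

Let $u=u_{t_N}$ and $u'(t,z)=\frac12[u(t+1,z+1)-u(t+1,z-1)]$. The martingale $\1_{A_t}u(t,S(t))$ has increments $\1_{A_t}u'(t,S(t))(S(t+1)-S(t))$. We compute as in \eqref{cov}, but starting at time $t_{k_0+1}$. By Lemma \ref{static}, the second moment of the martingale at that time is $\lesssim\pi_N^2/\pi_{k_0}$. Applying Cauchy--Schwarz to the initial term, we get
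\begin{equation}\label{expand}
q_N\pi_N^2\lesssim\frac{\pi_N^2}{\pi_{k_0}}+\sum_{k=k_0+1}^{N-1}\ \sum_{t_k\le t<t_{k+1}}\E\big[u'(t,X_t)^2;\,X_t=Y_t,\ A_{t_{k-1}}^0\cap A_{t_{k-1}}^\eps\big].
\end{equation}

Fix $k$ and put $m=t_k$. We first bound $u'$ on average. Since $0\le u(t,z)\le\frac12[u(t+1,z+1)+u(t+1,z-1)]$ for every $z$,
\[
u(t,z)^2+u'(t,z)^2\le\tfrac12\big[u(t+1,z+1)^2+u(t+1,z-1)^2\big].
\]
Sum this along an unconstrained walk $w+S(t)$, with $w$ even. By Lemma \ref{static}(a) and (d),
\[
\sum_{m\le t<2m}\E\,u'(t,w+S(t))^2\le\E\,u(2m,w+S(2m))^2\lesssim\Big(1+\frac{w^2}m\Big)\frac{\pi_N^2}{\pi_k^2}.
\]
The lower bound for $b_t$ turns this into
\begin{equation}\label{energy}
\sum_{m\le t<2m}\ \sum_{\substack{|z-w|\le\sqrt m\\z+t\text{ even}}}u'(t,z)^2\lesssim\sqrt m\,\Big(1+\frac{w^2}m\Big)\frac{\pi_N^2}{\pi_k^2}.
\end{equation}

Now condition on $\F_{m/2}$ and let $z_0=U_{m/2}$. For $m\le t<2m$, Lemma \ref{sticky} gives
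\[
\Prob(X_t=Y_t=z\mid\F_{m/2})\lesssim\frac1{\eps m}\,e^{-(z-z_0)^2/3m}.
\]
Apply \eqref{energy} for each $w\in2\lfloor\sqrt m\rfloor\Z$ and sum with these Gaussian weights. The result is
\[
\sum_{m\le t<2m}\E\big[u'(t,X_t)^2\1\{X_t=Y_t\}\mid\F_{m/2}\big]\lesssim\frac1{\eps\sqrt m}\Big(1+\frac{z_0^2}m\Big)\frac{\pi_N^2}{\pi_k^2}.
\]
We have $1+z_0^2/m\lesssim V_{m/2}(X_{m/2})+V_{m/2}(Y_{m/2})$ and $\eps\sqrt m\ge2^{(k-k_0)/2}$. By the symmetry between $X$ and $Y$, the $k$th term of \eqref{expand} is therefore $\lesssim2^{-(k-k_0)/2}\pi_N^2s_{k-1}$. With \eqref{sQ} this yields
\[
q_N\le\frac c{\pi_{k_0}}+c\sum_{k=k_0}^{N-2}2^{-(k-k_0)/2}Q_k,
\]
where we may take $c\ge1$. The right side is nondecreasing in $N$, so it also bounds $Q_N$. The discrete Gronwall inequality gives $Q_N\le c\,\pi_{k_0}^{-1}\prod_{i\ge0}(1+c2^{-i/2})\lesssim1/\pi_{k_0}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

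\subsection{Existence}

Let $E_N=\{\tau\in[0,1]:A_{t_N}^\tau\text{ occurs}\}$, and let $\mu_N$ be Lebesgue measure on $E_N$ divided by $\pi_N$. Its expected mass is $1$. If $k_0(\eps)\ge k$ then $\eps\le2^{-(k-1)/2}$. So Proposition \ref{dec} gives, for fixed $0\le\alpha<1$,
\begin{equation}\label{frost}
\E\iint\frac{d\mu_N(\tau)\,d\mu_N(\tau')}{|\tau-\tau'|^\alpha}\lesssim\sum_{k=0}^N\frac{2^{-k(1-\alpha)/2}}{\pi_k}.
\end{equation}
The case $\alpha=0$ and Cauchy--Schwarz prove the lower bound in \eqref{hit}. If $\Sigma(g)<\infty$, compactness then shows that $\bigcap_N\overline{E_N}$ is nonempty with positive probability.

We remove the closures as in \cite{HPS,FNRS,J}. If $\lim p_n>0$, then $0\in T(g)$ with positive probability and there is nothing to do. Assume that $p_n\to0$. For $\tau\in\bigcap_N\overline{E_N}$, one of the configurations $\xi^\tau$ and $\xi^{\tau-}$ lies in $\bigcap_nA_n$. They differ only if $\tau$ is one of the countably many clock rings. At the $i$th ring of a given clock, $\xi^{\tau-}$ has the static law, so almost surely it does not lie in $\bigcap_nA_n$. Thus $\bigcap_N\overline{E_N}=T(g)\cap[0,1]$ almost surely.

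Finally, $(\xi^\tau)$ is stationary and mixing. So almost surely $T(g)$ meets some interval $[i,i+1]$.

\subsection{Nonexistence}

\begin{prop}\label{piv}
For $0\le i\le l$,
\[
\sum_v\Prob(\omega\in A_{t_l},\ \omega^v\notin A_{t_i})\lesssim2^{i/2}\pi_l.
\]
\end{prop}

\begin{proof}
Only sites $v=(S(t),t)$ with $t<t_i$ contribute, and $t=0$ contributes at most $\pi_l$. Fix $k<i$ and let $m=t_k$. It suffices to show that the times $t\in[m,2m)$ contribute $\lesssim\sqrt m\,\pi_l$.

Let $m'=\min(4m,t_i)$. Condition on $\F_m$, and suppose that $A_m$ occurs and $S(m)=x$. Put
\[
\Delta=S(m')-x,\qquad W=1+\frac{|x|+|\Delta|}{\sqrt m}.
\]
If $v$ contributes, then one of two $\F_{m'}$-measurable events occurs:
\begin{enumerate}
\item[(i)] during $[m,m']$ the path in $\omega$ stays in the corridor and the path in $\omega^v$ leaves it;
\item[(ii)] $m'=4m$, and the two paths have not met again by time $4m$.
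\end{enumerate}
By Lemma \ref{static}, $\Prob(A_{t_l}\mid\F_{m'})\lesssim W\pi_l/\pi_k$. We claim that, under our conditioning,
\begin{equation}\label{claim}
\sum_v\E[W;\text{(i) or (ii)}]\lesssim\sqrt m+|x|.
\end{equation}
Given this, Lemma \ref{static}(b) bounds the contribution by a constant times $\frac{\pi_l}{\pi_k}\E[\sqrt m+|S(m)|;A_m]\lesssim\sqrt m\,\pi_l$, as required.

For (i), let $B$ be the increasing event that the path from $(x,m)$ respects the lower boundary on $[m,m']$. Then $\sum_v\E[W;\omega\in B,\omega^v\notin B]\le\Inf(W\1_B)$. Lemma \ref{tools}(c) gives $\Inf(\1_B)\lesssim\sqrt m$. Moreover,
\[
|\Delta|\1_B=\Delta^+\1_B+\Delta^--\Delta^-\1_{B^c}
\]
is a sum of three monotone functions, each at most $|\Delta|$ in absolute value. So $\Inf(|\Delta|\1_B)\le6\E\Delta^2\lesssim m$, and $\Inf(W\1_B)\lesssim\sqrt m+|x|$. The upper boundary is symmetric.

For (ii), fix $t$. At time $t+1$ the two paths are at distance $2$. They then move independently until they meet. Let $O$ be the event that they do not meet in the remaining $r\in[2m,3m]$ steps. It is independent of $\F_{t+1}$, and $\Prob(O)\lesssim m^{-1/2}$. Let $D$ and $U$ be the half difference and half sum of this pair, with time counted from $t+1$. Optional stopping gives $\E[|D_r|;O]=1$, and conditioning on $D$ gives $\E[|U_r-U_0|;O]\le\sqrt r\,\Prob(O)$. Also $\E[|S(t+1)-x|;O]\le\sqrt m\,\Prob(O)$. Hence $\E[|\Delta|;O]\lesssim1$, and $\E[W;O]\lesssim(\sqrt m+|x|)/m$. Summing over the $m$ values of $t$ proves \eqref{claim}.
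\end{proof}

Let $e_k=2^{k/2}\pi_k$ and $f_k=\1_{A_{t_k}}$. For $i\le l$, the product $\nabla_vf_i\,\nabla_vf_l$ equals $1$ if one of $\omega,\omega^v$ is in $A_{t_l}$ and the other is not in $A_{t_i}$, and it equals $0$ otherwise. By Proposition \ref{piv} and $\pi_l\le\pi_i$,
\[
0\le\langle f_i,f_l\rangle\lesssim2^{i/2}\pi_l\le2^{-(l-i)/4}\sqrt{e_ie_l}.
\]
The function $f=\Sigma_N^{-1}\sum_{k\le N}f_k/e_k$ equals $1$ on $A_{t_N}$, and
\[
\langle f,f\rangle\lesssim\frac1{\Sigma_N^2}\sum_{i,l\le N}\frac{2^{-|l-i|/4}}{\sqrt{e_ie_l}}\lesssim\frac1{\Sigma_N}.
\]
Lemma \ref{tools}(b) now gives the upper bound in \eqref{hit}. If $\Sigma(g)=\infty$, let $N\to\infty$ and use stationarity. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec2}

We need to estimate $p_n$ for two families of corridors. We use some classical facts about $\nu=\nu(K_-,K_+)$. It is continuous and strictly decreasing in the endpoints. Its eigenfunction $\phi$ is positive on $(-K_-,K_+)$, vanishes at finite endpoints, and extends to an entire solution of $\phi''-x\phi'+\nu\phi=0$. If the interval is a half-line, $\phi$ is a Hermite function, and it and its derivatives grow at most polynomially on that half-line.

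The even concave function $e^{x^2/2}-x\int_0^xe^{s^2/2}ds$ solves the equation with $\nu=1$. By \eqref{Kc} it vanishes at $\pm K_c$, and it is positive in between. Hence
\begin{equation}\label{nuKc}
\nu(K_c,K_c)=1.
\end{equation}

The exponent in the next lemma goes back to Breiman \cite{B}. We include a proof in the form needed here.

\begin{lem}\label{sqrt}
If $g$ is a corridor with $g_\pm(t)=K_\pm\sqrt t+O(1)$, where $g_\pm=\infty$ if $K_\pm=\infty$, then $p_n\asymp n^{-\nu/2}$.
\end{lem}

\begin{proof}
The function $\Phi(t,x)=t^{\nu/2}\phi(x/\sqrt t)$ solves $\partial_t\Phi+\frac12\partial_x^2\Phi=0$. For $x\in I_t$, Taylor's formula gives
\[
\big|\tfrac12\Phi(t+1,x+1)+\tfrac12\Phi(t+1,x-1)-\Phi(t,x)\big|\lesssim t^{\nu/2-2}V_t(x).
\]
If the walk first leaves the corridor at time $t$, it is within $O(1)$ of $\pm K_\pm\sqrt t$, so $|\Phi(t,S(t))|\lesssim t^{\nu/2-1/2}$. Let $m_k=\E[\Phi(t_k,S(t_k));A_{t_k}]$. Stopping at the exit time and using Lemma \ref{static}(b), we obtain
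\[
|m_{k+1}-m_k|\lesssim t_k^{\nu/2-1/2}\pi_k.
\]
On $I_t$ we have $-ct^{-1/2}\le\phi(x/\sqrt t)\le cV_t(x)$. For large $t$, $\phi(S(t)/\sqrt t)$ is bounded below by a positive constant on the event in Lemma \ref{static}(c). So $m_k\asymp t_k^{\nu/2}\pi_k$ for large $k$. Therefore $m_{k+1}/m_k=1+O(2^{-k/2})$, and $m_k$ has a finite positive limit.
\end{proof}

For these corridors $\Sigma(g)<\infty$ exactly when $\nu<1$. Apply Theorem \ref{thm1} and \eqref{nuKc} with $g_\pm(t)=\max(1,j+K\sqrt t)$. Taking the maximum can only enlarge the event in \eqref{thm2a}, and does not change it when $K\ge1$. This proves \eqref{thm2a}.

\begin{lem}\label{log}
Let $g_-=\infty$ and $g_+(t)=j+\kappa\sqrt t/\log(t+e^2)$, with $j\ge1$ and $\kappa>0$. Then
\[
p_n=n^{-1/2}(\log n)^{\kappa/\sqrt{2\pi}+o(1)}.
\]
\end{lem}

\begin{proof}
Let $\beta_t=\lfloor g_+(t)\rfloor+1$, so that $A_n=\{S(t)<\beta_t\text{ for all }t\le n\}$. Put $m_n=\E[\beta_n-S(n);A_n]$. Theorem 2 of Denisov, Sakhanenko and Wachtel \cite{DSW}, specialized to the simple walk, states that
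\[
p_n\sim\sqrt{2/(\pi n)}\;m_n
\]
whenever $\beta_n=o(\sqrt n)$ and all $p_n$ are positive. Since $\beta$ is nondecreasing and integer valued, $S(n+1)=\beta_{n+1}$ on $A_n\setminus A_{n+1}$. So $m_{n+1}=m_n+(\beta_{n+1}-\beta_n)p_n$. Summation by parts now gives
\[
\log m_n\sim\sqrt{\frac2\pi}\sum_{1\le t<n}\frac{\beta_{t+1}-\beta_t}{\sqrt t}\sim\frac1{\sqrt{2\pi}}\sum_{1\le t<n}\frac{\beta_t}{t^{3/2}}\sim\frac\kappa{\sqrt{2\pi}}\log\log n.\qedhere
\]
\end{proof}

Here $\Sigma(g)$ is finite for $\kappa>\sqrt{2\pi}$ and infinite for $\kappa<\sqrt{2\pi}$. Taking a union over integers $j$ and rational $K,\kappa$, we see that almost surely no $\tau$ gives a value below those in \eqref{thm2b}.

It remains to show that the minima are attained. Let $g^1\ge g^2\ge\cdots$ be either the corridors $g^i_\pm(t)=1+(K_c+1/i)\sqrt t$, or those of Lemma \ref{log} with $j=1$ and $\kappa=\sqrt{2\pi}+1/i$. Each $\Sigma(g^i)$ is finite. Set $\hat g^1=g^1$ and $\hat g^i=\min(\hat g^{i-1},g^i+j_i)$, with $j_i\ge i$ to be chosen. Then $\hat g^i\ge g^i$, and $\hat g^i$ and $\hat g^{i-1}$ have the same $p_n$ for $n\le j_i$. By dominated convergence we may choose $j_i$ so that $\Sigma(\hat g^i)\le\Sigma(\hat g^{i-1})+2^{-i}$.

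The limit $g=\inf_i\hat g^i$ is a corridor, and $\Sigma(g)<\infty$ by Fatou's lemma. By Theorem \ref{thm1}, $T(g)$ is almost surely nonempty. Any of its points attains the corresponding minimum.

\section{Proof of Theorem \ref{thm3}}\label{sec3}

\subsection{The Convergent Case}

\begin{lem}\label{first}
For $a\ge2$, $n\ge1$ and an interval $J$,
\[
\Prob\big(\exists\tau\in J,\ \exists t\in[n,2n]:|S_0^\tau(t)|\ge a\sqrt t\big)\lesssim\big(a+|J|a^2\sqrt n\big)e^{-a^2/2}.
\]
\end{lem}

\begin{proof}
Let $B=\{\exists t\in[n,2n]:S(t)\ge a\sqrt t\}$. Cover $[n,2n]$ by $O(a^2)$ real intervals $[s,s']$ with $s'/s\le1+a^{-2}$. By reflection,
\[
\Prob\Big(\max_{t\le s'}S(t)\ge a\sqrt s\Big)\lesssim a^{-1}e^{-a^2s/2s'}\lesssim a^{-1}e^{-a^2/2}.
\]
So $\Prob(B)\lesssim ae^{-a^2/2}$. Stop the walk at the first $t\ge n$ with $S(t)\ge a\sqrt t$, or at $2n$ if that is earlier. Lemma \ref{tools}(c) gives
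\[
\Inf(\1_B)\le2(a\sqrt{2n}+1)\Prob(B)+2\E(S(n)-a\sqrt n)^+\lesssim a^2\sqrt n\,e^{-a^2/2}.
\]
Now use Lemma \ref{tools}(a) and symmetry.
\end{proof}

The function $a^2e^{-a^2/2}$ decreases on $[2,\infty)$. So if \eqref{test} converges, then $\sum_k2^{k/2}h(t_k)^2e^{-h(t_k)^2/2}$ converges too. Lemma \ref{first} with $n=t_k$ and $a=h(t_k)$, together with Borel--Cantelli, proves the first half of the theorem.

\subsection{The Divergent Case}

For the pair started at the origin, define
\[
G(r,z)=\int_0^1\Prob(X_r=Y_r=z)\,d\eps.
\]
The exact power of $h$ in \eqref{test} depends on the second bound below.

\begin{lem}\label{green}
For all $r\ge0$ and $z$,
\begin{equation}\label{G1}
G(r,z)\lesssim\gamma_r(z)\frac{\log(r+2)}{\sqrt{r+1}}.
\end{equation}
If $r\ge2$ and $|z|\ge\frac1{20}\sqrt{r\log r}$, then
\begin{equation}\label{G2}
G(r,z)\lesssim\frac{\gamma_r(z)}{\sqrt{r\log r}}.
\end{equation}
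\end{lem}

\begin{proof}
We may assume $r\ge1$ and $|z|\le r$. By \eqref{local}, $\int_0^1\Prob(D_r=0)\,d\eps\lesssim r^{-1/2}\log(r+2)$. So \eqref{G1} follows from \eqref{local2}.

Let $m\le r/8$ be a nonnegative integer. If $M_r\le m$, then the first $m+1$ sojourns of $D$ last longer than $r$ in total. Those away from $0$ are geometric with mean $2$, and there are at most $m$ of them. They total $r/2$ or more with probability $\lesssim e^{-cr}$. The number $\ell$ of sojourns at $0$ is the number of visits to $0$ by a simple walk of $m$ steps, so $\E\ell^2\lesssim m+1$. Given the jump chain, each of these sojourns has second moment $\lesssim\eps^{-2}$. Markov's inequality therefore gives
\[
\Prob(M_r\le m)\lesssim e^{-cr}+\min\Big(1,\frac{m+1}{\eps^2r^2}\Big),
\qquad\text{so}\qquad\int_0^1\Prob(M_r\le m)\,d\eps\lesssim\frac{\sqrt{m+1}}r.
\]
With $\theta=z^2/2r^2\in(0,1/2]$, it follows that
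\begin{align*}
\int_0^1\E[e^{-\theta M_r};M_r\le r/8]\,d\eps&\lesssim\int_0^\infty\theta e^{-\theta m}\frac{\sqrt{m+1}}r\,dm\lesssim\frac1{|z|},\\
\int_0^1\E[e^{-\theta M_r};M_r>r/8,\ D_r=0]\,d\eps&\lesssim e^{-z^2/16r}\,\frac{\log(r+2)}{\sqrt r}.
\end{align*}
In the stated range both are $\lesssim(r\log r)^{-1/2}$. Now \eqref{local2} gives \eqref{G2}.
\end{proof}

We need two more elementary bounds. If $y+t$ is even and $r<t$, then
\begin{equation}\label{grad}
0\le\partial_r\1\{S(t)\ge y\}=\tfrac12b_{t-r-1}(y-1-S(r))\le b_{t-r}(y-S(r)).
\end{equation}
Completing the square shows that, for integers $H\ge0$ and $m\ge1$,
\begin{equation}\label{conv}
\sum_z\gamma_H(z)\,b_m(y-z)^2\lesssim\frac{e^{-y^2/(2H+m)}}{\sqrt{m(H+m)}}.
\end{equation}

Assume that \eqref{test} diverges. We may replace $h$ by $\max(h,\sqrt{\log t})$, because the series still diverges. Indeed, either this changes only finitely many terms, or $h(t)<\sqrt{\log t}$ for infinitely many $t$. For each such $t$, the new terms with index in $[t/2,t]$ have sum $\gtrsim\log t$. The terms with $h(t)^2>2\log t$ are summable. So the series diverges when restricted to
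\[
\mathcal T=\{t:\log t\le h(t)^2\le2\log t\}\subset[8,\infty).
\]

For $t\in\mathcal T$, let $y_t$ be the least integer $\ge h(t)\sqrt t$ with the parity of $t$. Define
\[
B_t=\{S(t)\ge y_t\},\qquad w_t=\frac{(\log t)^{3/2}}{\sqrt t},\qquad\mathcal T_k=\mathcal T\cap[t_k,t_{k+1}),\qquad F_k=\sum_{t\in\mathcal T_k}w_t\1_{B_t}.
\]
Then $w_t\Prob(B_t)$ is comparable to the $t$th term of \eqref{test}. Fix an interval $J$ with $0<|J|\le1$, and let
\[
Z_N=\int_J\sum_{k\le N}F_k(S_0^\tau)\,d\tau.
\]
Thus $\E Z_N=|J|\sum_{k\le N}\E F_k\to\infty$.

\begin{prop}\label{var}
$\Var Z_N\lesssim1+\sum_{k\le N}\E F_k$.
\end{prop}

This proposition implies the second half of Theorem \ref{thm3}. By Chebyshev's inequality and monotonicity, $Z_N\to\infty$ almost surely. So for infinitely many $t$ the set $\{\tau\in J:S_0^\tau(t)\ge y_t\}$ has positive measure. Being a finite union of intervals, it then has nonempty interior. Letting $J$ range over rational intervals, we see that the open sets
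\[
\bigcup_{t\ge m}\operatorname{int}\{\tau:S_0^\tau(t)\ge h(t)\sqrt t\},\qquad m\ge1,
\]
are almost surely dense. So are the corresponding sets for $-S_0^\tau$. By Baire's theorem, the intersection of all these sets is dense.

\begin{proof}[Proof of Proposition \ref{var}]
Let $\psi_t(r,z)$ be the value of $\partial_r\1_{B_t}$ when $S(r)=z$. It vanishes for $r\ge t$. Write $\|\psi\|^2=\sum G(r,z)\psi(r,z)^2$, the sum being over $r\ge0$ and $z$ with $r+z$ even. By \eqref{cov},
\begin{equation}\label{norm}
\Var Z_N\le2\,\Big\|\sum_{k\le N}\sum_{t\in\mathcal T_k}w_t\psi_t\Big\|^2.
\end{equation}
For $n=t_k$, let
\[
R_k=\big\{(r,z):n/2\le r<2n,\ \tfrac1{10}\sqrt{n\log n}\le z\le r^{3/4}\big\}.
\]
For $t\in\mathcal T_k$ we split $\psi_t$ into its parts on and off $R_k$.

\emph{Off $R_k$.} By \eqref{G1}, \eqref{grad} and \eqref{conv}, the terms of $\|\psi_t\|^2$ with $r<n/2$ contribute at most a constant times
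\[
\sum_{r<n/2}\frac{\log n}{\sqrt{r+1}}\cdot\frac{e^{-y_t^2/(t+r)}}t\lesssim t^{-7/6}\log t,
\]
since $y_t^2/(t+r)\ge\frac23\log t$. If $z<\frac1{10}\sqrt{n\log n}$ and $r<t$, then
\[
\psi_t(r,z)^2\lesssim\frac1{t-r}\exp\Big(-\frac{0.81\,t\log t}{t-r}\Big)\le t^{-1.81}.
\]
By \eqref{G1} these terms contribute $\lesssim t^{-1.31}\log t$. The terms with $r\ge n/2$ and $z>r^{3/4}$ contribute at most $\sum_{r\ge n/2}e^{-\sqrt r/2}$. Altogether,
\begin{equation}\label{off}
\sum_k\sum_{t\in\mathcal T_k}w_t\|\psi_t\1_{R_k^c}\|\lesssim\sum_tt^{-13/12}(\log t)^2<\infty.
\end{equation}

\emph{On $R_k$.} Here \eqref{G2} gives $G(r,z)\lesssim b_r(z)/\sqrt{n\log n}$. Therefore
\begin{equation}\label{on}
\Big\|\1_{R_k}\sum_{t\in\mathcal T_k}w_t\psi_t\Big\|^2\lesssim\frac{\sum_r\E(\partial_rF_k)^2}{\sqrt{n\log n}}\le\frac{\E F_k^2}{\sqrt{n\log n}}.
\end{equation}
The last quantity involves only the static walk. Let $s<t$ be in $\mathcal T_k$, and put $d=\frac12h(s)(\sqrt t-\sqrt s)\asymp(t-s)\sqrt{(\log n)/n}$. On $B_t$, either $S(s)\ge h(s)\sqrt s+d$ or $S(t)-S(s)\ge d$. Since $b_s(z+2)\le e^{-z/s}b_s(z)$ for $z\ge0$, the first event has probability $\lesssim\Prob(B_s)e^{-dh(s)/(2\sqrt s)}$. The second is independent of $B_s$ and has probability at most $e^{-d^2/2(t-s)}$. Hence
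\[
\Prob(B_s\cap B_t)\lesssim\Prob(B_s)\,e^{-c(t-s)(\log n)/n}.
\]
Summing over $s$ and $t$ gives $\E F_k^2\lesssim w_n(n/\log n)\,\E F_k=\sqrt{n\log n}\;\E F_k$. So \eqref{on} is $\lesssim\E F_k$.

Each $(r,z)$ belongs to at most two of the $R_k$. The sum of the parts on the $R_k$ thus has squared norm $\lesssim\sum_{k\le N}\E F_k$. Combining this with \eqref{norm} and \eqref{off} proves the proposition.
\end{proof}

\section{Hausdorff Dimensions of the Exceptional Sets}\label{HD}

\subsection{Subdiffusive Times}

We prove Theorem \ref{thm4}. Let $\lambda=\limsup\log(1/p_n)/\log n$. The same upper limit is obtained along $n=t_k$, and $\lambda\le1/2$ because $\Sigma(g)<\infty$.

Proposition \ref{piv} with $i=l=k$ gives $\Inf(\1_{A_{t_k}})\lesssim2^{k/2}\pi_k$. By Lemma \ref{tools}(a), an interval of length $2^{-k/2}$ meets $T(g)$ with probability $\lesssim\pi_k$. So $T(g)\cap[0,1]$ has a cover by such intervals for which the expected sum of the $\alpha$th powers of the lengths is $\lesssim2^{k(1-\alpha)/2}\pi_k$. If $\alpha>1-2\lambda$, this tends to $0$ along a subsequence. Fatou's lemma and stationarity give $\dim_HT(g)\le1-2\lambda$.

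Now let $0<\alpha<1-2\lambda$. The right side of \eqref{frost} is then bounded. By the Paley--Zygmund and Markov inequalities, there are $c>0$ and $M<\infty$ such that each $\mu_N$ has mass at least $1/2$ and $\alpha$-energy at most $M$ with probability at least $c$. With probability at least $c$ this holds for infinitely many $N$. A weak limit point of those measures is a nonzero measure of finite $\alpha$-energy on $\bigcap_N\overline{E_N}$. This set differs from $T(g)\cap[0,1]$ by at most countably many points. By Frostman's energy criterion, $\dim_H(T(g)\cap[0,1])\ge\alpha$ with positive probability. By mixing, $\dim_HT(g)\ge\alpha$ almost surely.

This proves the first assertion. The second follows from it, Theorem \ref{thm1} and Lemma \ref{sqrt}, by taking a union over $j$. The set in the third assertion contains the set in the second for $K_\pm=K$, and is contained in that set for every $K_\pm=K'>K$. Continuity of $\nu$ finishes the proof.

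\subsection{Superdiffusive Times}

We prove Theorem \ref{thm5}, starting with the upper bounds. Apply Lemma \ref{first} with $n=t_k$ and $a=C'\sqrt{\log n}$, where $C'>0$. For large $k$, an interval of length $n^{-1/2}$ satisfies the event there with probability $\lesssim n^{-C'^2/2}\log n$. Partition $[0,\infty)$ into such intervals. Any $\tau$ with $\max(\overline L(\tau),-\underline L(\tau))>C'$ lies in an interval satisfying the event for infinitely many $k$. Summing the $\alpha$th powers of the lengths, for $\alpha>1-C'^2$, and then letting $C'\uparrow C$, we get
\begin{equation}\label{upper}
\dim_H\{\tau:\max(\overline L(\tau),-\underline L(\tau))\ge C\}\le1-C^2\quad\text{almost surely}\qquad(0<C\le1).
\end{equation}

Suppose $\dim_P\Lambda<C'^2$. Then $\Lambda$ is a countable union of bounded sets whose upper Minkowski dimension $\overline{\dim}_M$ is less than $C'^2$. Each of them meets $O(n^{C'^2/2-\eta})$ of our intervals, for some $\eta>0$. By Borel--Cantelli, $\overline L\le C'$ on $\Lambda$ almost surely.

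For the lower bounds we use the Baire category and codimension method of Khoshnevisan, Peres and Xiao \cite{KPX}. It requires asymptotic independence at separations just above $n^{-1/2}$.

\begin{lem}\label{indep}
Fix $0<C'<1$ and $0<\eta<1/2$, and let $B^\tau=\{S_0^\tau(n)\ge C'\sqrt{n\log n}\}$. As $n\to\infty$, uniformly in $n^{-1/2+\eta}\le\eps\le1$,
\[
\Prob(B^0\cap B^\eps)\le(1+o(1))\,\Prob(B^0)^2.
\]
\end{lem}

\begin{proof}
Let $\ell_r$ be the number of $s<r$ with $D_s=0$, and put $a=n/\log n$. By \eqref{local}, $\E\ell_n\lesssim n^{1-\eta}$. The Markov property gives $\E\ell_n^i\le i!\,(\E\ell_n)^i$ for every $i$, so $\Prob(\ell_n>a)\lesssim n^{-3}$. The process $H_r-r/2-\rho\ell_r/2$ is a martingale with bounded increments. By Azuma's inequality, $\Prob(|H_r-r/2|>a)\lesssim n^{-3}$ for $r\le n$.

Let $y$ be the least integer $\ge C'\sqrt{n\log n}$ with the parity of $n$. By \eqref{cov}, \eqref{grad}, \eqref{conv} and \eqref{local},
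\begin{align*}
\Cov(\1_{B^0},\1_{B^\eps})&\le\sum_{r<n}\E\Big[\sum_zb_{H_r}(z)\,b_{n-r}(y-z)^2;\ D_r=0\Big]\\
&\lesssim n^{-2}+\sum_{r<n}\frac1{\eps\sqrt{r+1}}\cdot\frac{e^{-y^2/(n+2a)}}{\sqrt{n(n-r)}}\ \lesssim\ n^{-C'^2-\eta}.
\end{align*}
This is negligible compared with $\Prob(B^0)^2\asymp n^{-C'^2}/\log n$.
\end{proof}

\begin{prop}\label{baire}
Let $0<C\le1$. Let $\Lambda\subset[0,\infty)$ be nonempty and closed, with $\overline{\dim}_M(\Lambda\cap J)\ge C^2$ for every bounded open interval $J$ meeting $\Lambda$. Then almost surely $\{\tau\in\Lambda:\overline L(\tau)\ge C,\ \underline L(\tau)\le-C\}$ is dense in $\Lambda$.
\end{prop}

\begin{proof}
Fix such a $J$ with $|J|\le1$, and fix $0<C'<C$. For small $\eta>0$ and infinitely many $n$, the set $\Lambda\cap J$ contains at least $n^{C'^2/2+\eta}$ points at mutual distance at least $n^{-1/2+\eta}$. Let $Z$ count those points at which $B^\tau$ occurs. Along these $n$ we have $\E Z\to\infty$, and Lemma \ref{indep} gives $\Var Z\le\E Z+o((\E Z)^2)$. So $\Prob(Z>0)\to1$, and almost surely $Z>0$ for infinitely many $n$.

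Almost surely no clock rings at any of these deterministic points. Letting $J$ range over rational intervals, we conclude that each open set
\[
\bigcup_{n\ge m}\operatorname{int}\{\tau:S_0^\tau(n)\ge C'\sqrt{n\log n}\}
\]
almost surely meets $\Lambda$ in a dense subset of $\Lambda$. The same holds for $-S_0^\tau$. Apply Baire's theorem in $\Lambda$ to all $m$ and all rational $C'<C$.
\end{proof}

Let $\Lambda$ be closed with $\dim_P\Lambda>C^2$. Remove from it every rational open interval $J$ with $\dim_P(\Lambda\cap J)\le C^2$. Packing dimension is countably stable and is at most $\overline{\dim}_M$, so what remains satisfies the hypothesis of Proposition \ref{baire}. This proves the second assertion of Theorem \ref{thm5}.

We turn to the first assertion. For $C=1$, both sets are nonempty by Theorem \ref{thm3} and have dimension $0$ by \eqref{upper}. For $C<1$, let $\mathcal R$ be the closed range of a stable subordinator of index $C^2$, independent of the web. We use two classical facts \cite{H,Be}:
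\begin{enumerate}
\item[(i)] almost surely every nonempty relatively open subset of $\mathcal R$ has Hausdorff dimension $C^2$;
\item[(ii)] a fixed Borel subset of $(0,\infty)$ of Hausdorff dimension less than $1-C^2$ is almost surely disjoint from $\mathcal R$.
\end{enumerate}
By (i) and Proposition \ref{baire}, $\mathcal R$ almost surely contains some $\tau>0$ with $\overline L(\tau)\ge C$ and $\underline L(\tau)\le-C$. By \eqref{upper}, the set $\{\tau>0:\max(\overline L(\tau),-\underline L(\tau))>C\}$ is a countable union of Borel sets of dimension less than $1-C^2$. By (ii), $\mathcal R$ misses it. So $\mathcal R$ almost surely meets
\[
\{\tau>0:\overline L(\tau)=C,\ \underline L(\tau)=-C\}.
\]
Conditioning on the web and using (ii) again, we find that this set has dimension at least $1-C^2$ almost surely. Together with \eqref{upper}, this completes the proof of Theorem \ref{thm5}.

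\end{document}
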